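# Belief-Propagation on Arbitrary Graphs: Exactly When Tightness of the Linear Program Implies Correctness

Claude

*Autonomous unpublished manuscript*

## Abstract

Min-sum belief propagation (BP) finds an optimal b-matching on any graph whose linear programming (LP) relaxation has no fractional optimum. We determine all classes of graphical models with arbitrary variable weights for which such a theorem holds. Call a cost function an *exchange function* if, whenever adding one-variable terms leaves it with exactly two minimizers, these differ in at most two coordinates. For any family of cost functions on finite alphabets, with each variable in at most two of them, we prove the following dichotomy.

1. If all members are exchange functions, then tightness of the LP forces BP to converge to the optimum, for every initialization, schedule and damping. Conversely, synchronous BP can converge only to an optimum of the LP.
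2. If even one member is not an exchange function, then there are tight instances built from that member alone, of arbitrarily large girth, on which BP fails. Damping does not repair the failure.

If variables may occur in three or more factors, tightness implies correctness only for models without interactions.

## 1 Introduction

BP is exact on trees, and on graphs with cycles it usually comes with no guarantee. Weighted matching is the best-known exception. Bayati, Shah and Sharma [3] proved that BP solves the assignment problem. Bayati, Borgs, Chayes and Zecchina [2] and Sanghavi, Malioutov and Willsky [17] then removed every assumption on the graph: it is enough that the LP relaxation be tight. This suggested a general principle, that tightness of the LP implies correctness of BP. The principle was later confirmed for several other problems, and refuted for independent sets [18]. This paper settles where it holds.

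**Our Results.** We place variables on the edges of a graph and cost functions on its vertices. Every graphical model can be written in this way, by replacing a variable that occurs many times with an equality constraint [9]. We fix a *language* $\Gamma$, that is, a set of permitted cost functions, and allow arbitrary graphs and arbitrary weights on the variables.

Theorem 1 states that the principle holds for $\Gamma$ if and only if every member of $\Gamma$ is an exchange function. The same condition is necessary and sufficient for a converged BP estimate to be always optimal. There is no restriction on arities, finite alphabets, or hard constraints. The condition concerns one function at a time, and it can be checked in time polynomial in the size of that function's table.

**Related Works.** Correctness of BP was proved problem by problem:

- for bipartite b-matchings [11];
- for general matchings and b-matchings [2, 17];
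- for shortest paths [16];
- for minimum-cost flows [10];
- for packing and covering programs with at most two ones per column [7].

The closest result to ours is the criterion of Park and Shin [15]. It applies to Boolean variables with linear costs, each in at most two hard constraints. It requires a simultaneous exchange between the optimum and each locally feasible point. It is a sufficient condition, and it misses cases as simple as a vertex whose degree must lie in $\{0,2,3\}$. We know of no earlier necessary condition. Recent work on correlation decay for matchings with random weights [13] concerns a different, probabilistic question.

Our condition is familiar in other subjects. For Boolean hard constraints it defines the $\Delta$-matroids [4], which also govern constraint satisfaction with two occurrences per variable [8, 12]. For Boolean cost functions it is the polyhedral notion of a valuated $\Delta$-matroid [5].

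Our theorem is about arbitrary weights. It does not classify models whose weights are restricted, such as the convex costs on integer flows in [10], and it does not concern reweighted variants of BP.

**Technical Contribution.**

1. *Sufficiency without alternating paths.* The proofs in [2, 3, 15] modify a solution along a path of the computation tree. For general exchange functions the individual steps of such a path need not lower the cost. We show instead that an update cannot amplify an error in its inputs. The use of an optimal dual solution comes from [2], and the view of BP as reparametrization comes from [19].
2. *A converse from time averaging.* For matchings, [17] showed that BP cannot converge to a solution that the LP beats. We prove this for all exchange functions by a telescoping sum. The messages themselves need not converge.
3. *Necessity.* That BP can count evidence repeatedly is well known [18, 20]. The difficulty is to force this from an arbitrary non-exchange function, when the standard initial messages are not under our control.

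**Organization of the Paper.** Section 2 gives the definitions and Section 3 the main theorems. Section 4 proves the positive results and Section 5 the negative ones. Section 6 treats variables in many factors and merged factors. Section 7 treats asynchronous updates and completes the proof of Theorem 1.

## 2 Definitions and Problem Statement

A *cost function* is a map $f:D_1\times\dots\times D_k\to\mathbb R\cup\{\infty\}$, not identically $\infty$, where the alphabets $D_i$ are finite. A *language* $\Gamma$ is any set of cost functions, finite or infinite.

An *instance* over $\Gamma$ is a finite loopless graph $G=(V,E)$. Parallel edges are allowed. So are *dangling* edges, which have only one endpoint; the other edges are called *full*. Each edge $e$ has an alphabet $D_e$ and a weight $w_e:D_e\to\mathbb R$. Each vertex $v$ carries a function $f_v\in\Gamma$ whose arguments are the edges in $\delta(v)$, the set of edges at $v$. For a labeling $x\in\prod_eD_e$, let $x_v$ be its restriction to $\delta(v)$. The problem is to minimize
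$$C(x)=\sum_v f_v(x_v)+\sum_e w_e(x_e).$$
We assume that some labeling has finite cost. Perfect b-matching is the case in which $D_e=\{0,1\}$ and $f_v$ is $0$ on vectors with $b_v$ ones and $\infty$ elsewhere.

**Linear Programming Relaxation.** The variables are a probability distribution $\mu_v$ on $\{f_v<\infty\}$ for each vertex and a distribution $\mu_e$ on $D_e$ for each edge. For $e\in\delta(v)$, the marginal of $\mu_v$ on $e$ must equal $\mu_e$. The objective is
$$C(\mu)=\sum_v\sum_z\mu_v(z)f_v(z)+\sum_e\sum_a\mu_e(a)w_e(a).$$
The LP is *tight at $x^*$* if the point mass at the labeling $x^*$ is its only optimal solution. For b-matchings this is the hypothesis of [2].

**Complementary Slackness Conditions.** A *certificate* for $x^*$ consists of a number $\epsilon>0$ and functions $\lambda_{v,e}:D_e\to\mathbb R$, for $e\in\delta(v)$, with two properties. First, $\sum_{v\in e}\lambda_{v,e}=w_e$ for every edge. Second, the functions $g_v(z)=f_v(z)+\sum_{e\in\delta(v)}\lambda_{v,e}(z_e)$ satisfy
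$$g_v(z)\ge g_v(x^*_v)+\epsilon\qquad\text{for all }z\ne x_v^*. \tag{1}$$

**Lemma 1.** If the LP is tight at $x^*$, then $x^*$ has a certificate.

*Proof.* A unique optimum over a polytope stays optimal under all sufficiently small changes of the objective. So for small $\epsilon>0$, the labeling $x^*$ stays optimal when each $f_v(z)$ with $z\ne x_v^*$ is lowered by $\epsilon$. Take optimal multipliers for the marginal constraints of this perturbed LP. Complementary slackness for them is (1). ∎

**Exchange Functions.** A *tilt* of $f$ is a function $f(z)+\sum_i\varphi_i(z_i)$ with real-valued $\varphi_i$. Let $d$ denote Hamming distance.

**Definition.** The *reach* $\kappa(f)$ is the largest value of $d(p,q)$ over pairs $p\neq q$ that are the only two minimizers of some tilt of $f$. It is $0$ if there is no such pair. We call $f$ an *exchange function* if $\kappa(f)\le2$.

Tilting does not change the reach. Whether a given pair $p,q$ qualifies is a system of linear equations and strict inequalities in $\varphi$, so $\kappa(f)$ can be computed in polynomial time from the table of $f$.

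## 3 Algorithm and Main Result

---

**Algorithm Sync-BP.**

1. For each $e\in\delta(v)$ there is a message $m^t_{e\to v}:D_e\to\mathbb R\cup\{\infty\}$. A dangling edge always sends $w_e$.
2. The *standard initialization* is $m^0_{e\to v}=w_e$.
3. For a full edge $e$ with endpoints $u$ and $v$,
$$m^{t+1}_{e\to v}(a)=w_e(a)+\min_{z:\,z_e=a}\Big[f_u(z)+\sum_{e'\in\delta(u)\setminus\{e\}}m^t_{e'\to u}(z_{e'})\Big].\tag{2}$$
4. The *estimate* of $v$ at time $t$ is the set of minimizers of
$$B_v^t(z)=f_v(z)+\sum_{e\in\delta(v)}m^t_{e\to v}(z_e).$$

---

For perfect b-matchings, the differences $m(1)-m(0)$ obey the recursion of [2], and the estimates agree with those of [2].

We say that BP *converges to $x$* if, for all large $t$, the estimate of every vertex $v$ is $\{x_v\}$. An *arbitrary initialization* gives any real-valued initial messages to the full edges. With *damping* $\alpha\in(0,1)$, the new message is $1-\alpha$ times the old one plus $\alpha$ times the right side of (2). We write $\alpha=1$ for no damping, which is the default.

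**Theorem 1.** Fix a language $\Gamma$ and $\alpha\in(0,1]$. The following are equivalent.

- **(a)** Every member of $\Gamma$ is an exchange function.
- **(b)** On every instance over $\Gamma$ whose LP is tight, Sync-BP with damping $\alpha$ and the standard initialization converges to the optimum.
- **(c)** On every such instance, BP converges to the optimum for every damping, every initialization, and every schedule that updates each message infinitely often.
- **(d)** On every instance over $\Gamma$ and from every initialization, if Sync-BP converges to $x$, then $x$ minimizes $C$.
- **(e)** On every instance over $\Gamma$ and from every initialization, if Sync-BP converges to $x$, then $x$ is optimal for the LP.

To state the rate of convergence, define the *margin* of a function $h$ at a symbol $a$ with $h(a)<\infty$ to be $\min_{a'\ne a}h(a')-h(a)$. The margin is concave in $h$.

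**Theorem 2.** Suppose that every $f_v$ is an exchange function and that $(\lambda,\epsilon)$ is a certificate for $x^*$. Let $L\ge0$ be such that every function $m^0_{e\to v}-\lambda_{v,e}$ has margin at least $-L$ at $x_e^*$. Then the estimate of every vertex $v$ is $\{x_v^*\}$ for all $t\ge L/(\alpha\epsilon)$.

**Theorem 3.** Suppose that every $f_v$ is an exchange function, and run Sync-BP from any initialization. If, for all large $t$, each $x_v$ belongs to the estimate of $v$, then $x$ is optimal for the LP.

For almost all weights the optimal marginals $(\mu_e)$ are unique, because the LP value is concave in $w$. So for exchange functions and almost all weights, *BP converges if and only if the LP is tight*.

**Theorem 4.** Let $\kappa(f)\ge3$. Each of the following occurs on some instance over $\{f\}$ that has a tight LP and a simple graph of arbitrarily large girth.

- **(i)** From the standard initialization, Sync-BP gives a wrong estimate infinitely often.
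- **(ii)** From a suitable initialization, Sync-BP converges to a labeling that is not optimal.
- **(iii)** For any given $\alpha\in(0,1)$, damped Sync-BP from the standard initialization gives a wrong estimate at all large times.

**Examples.**

- Every function of two variables is an exchange function.
- A Boolean hard constraint is an exchange function exactly when the edges of its convex hull change at most two coordinates. These constraints are the $\Delta$-matroids [4].
- Appendix A determines which functions of the degree of a vertex are exchange functions. They include the constraints of b-matchings, edge covers and $T$-joins, and the general factors with gaps of length at most one [6].
- Let $f$ be an $\mathrm M^\natural$-convex function on $\{0,1\}^k$, such as a valuated matroid or the negative of a gross-substitutes valuation. Its defining inequality [14] gives further minimizers between any two minimizers at distance at least three, so $\kappa(f)\le 2$. For these functions on a bipartite graph without dangling edges, Murota's intersection theorem [14] makes the LP tight whenever the optimum is unique. So BP solves every weighted matroid intersection problem, and every gross-substitutes allocation problem, that has a unique optimum.
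- Equality of three Boolean variables has reach three. So does the constraint that three variables with three colors be all different.

## 4 Analysis of the Synchronous BP

### 4.1 Main Technical Lemma

All our positive results rest on one observation. In it we allow a tilt to take the value $\infty$, which amounts to forbidding symbols.

**Lemma 2.** Let $\varphi_i:D_i\to\mathbb R\cup\{\infty\}$, and suppose that $f+\sum_i\varphi_i$ has a finite minimum. Split its set of minimizers into two nonempty classes. Then there are minimizers $p$ and $q$ in different classes with $d(p,q)\le\kappa(f)$.

*Proof.* Choose $p,q$ in different classes with $d(p,q)$ as small as possible. Any third point of the box $\prod_i\{p_i,q_i\}$ is strictly closer to each of $p$ and $q$ than they are to each other. It therefore cannot be a minimizer in either class. Keep $\varphi_i$ on $\{p_i,q_i\}$, and replace it by a large finite constant elsewhere. This gives a real tilt whose only minimizers are $p$ and $q$. ∎

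**Lemma 3.** Let $g$ be an exchange function with $g(y)<\infty$ and $g(z)\ge g(y)+\epsilon$ for all $z\ne y$. Fix a coordinate $i$ and $\nu\geq0$. For each $j\ne i$, let $r_j$ have margin at least $-\nu$ at $y_j$. Then
$$r(a)=\min_{z:\,z_i=a}\Big[g(z)+\sum_{j\ne i}r_j(z_j)\Big]$$
has margin at least $\epsilon-\nu$ at $y_i$.

*Proof.* Fix $a\ne y_i$ with $r(a)<\infty$. For $s\in[0,\nu]$, lower each value $r_j(y_j)$ by $s$, and let $r^s$ be the resulting output. Put $h(s)=r^s(a)-r^s(y_i)$.

At $s=\nu$ every input is minimized at $y_j$. The hypothesis on $g$ then gives $h(\nu)\ge\epsilon$.

Both $r^s(a)$ and $r^s(y_i)$ are continuous and piecewise linear in $s$. Fix an $s$ at which both are differentiable. Each derivative equals $-|\{j\ne i:z_j=y_j\}|$, where $z$ is any point attaining the corresponding minimum.

Now tilt coordinate $i$ so that $a$ and $y_i$ tie and all other symbols are forbidden. Apply Lemma 2, with the classes given by the value of $z_i$. It yields points attaining the two minima that differ in at most one coordinate other than $i$. Hence $|h'(s)|\le1$, and $h(0)\ge\epsilon-\nu$. ∎

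### 4.2 Proof of Theorem 2

Put $r^t_{e\to v}=m^t_{e\to v}-\lambda_{v,e}$. This is zero on dangling edges, and it is always finite at $x_e^*$. Since $\lambda_{u,e}+\lambda_{v,e}=w_e$, the update (2) becomes
$$r^{t+1}_{e\to v}(a)=\min_{z:\,z_e=a}\Big[g_u(z)+\sum_{e'\in\delta(u)\setminus\{e\}}r^t_{e'\to u}(z_{e'})\Big].$$
Also $B^t_v=g_v+\sum_e r^t_{e\to v}$. Each $g_v$ is a tilt of $f_v$, so it is an exchange function.

Suppose that all the $r^t$ have margin at least $-\nu$ at $x^*$, where $\nu\ge0$. By Lemma 3 and concavity of the margin, every updated message has margin at least
$$-(1-\alpha)\nu+\alpha(\epsilon-\nu)=-\nu+\alpha\epsilon. \tag{3}$$
By induction, all margins at time $t$ are at least $-\max(L-t\alpha\epsilon,0)$. Once they are nonnegative, (1) shows that $x_v^*$ is the only minimizer of $B_v^t$. ∎

### 4.3 Proof of Theorem 3

**Lemma 4.** Let $B$ be an exchange function plus one-variable terms with values in $\mathbb R\cup\{\infty\}$, and suppose that $\min B=0$. Put $\beta_i(a)=\min\{B(z):z_i=a\}$. Then $B(z)\ge\frac12\sum_i\beta_i(z_i)$ for all $z$.

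*Proof.* Let $S(z)=\sum_i\beta_i(z_i)$. We consider only points with $B(z)<\infty$, and we may assume that $S>0$ at one of them. Let $\tau$ be the minimum of $B/S$ over the points with $S>0$.

The function $B-\tau S$ is nonnegative, and Lemma 2 applies to it. It vanishes at the minimizers of $B$, where $S=0$, and at some point where $S>0$. So it has zeros $p,q$ with $d(p,q)\le2$ and $S(p)=0<S(q)$.

At most two of the terms $\beta_i(q_i)$ are nonzero, and each is at most $B(q)$. Thus $S(q)\le2B(q)=2\tau S(q)$, which gives $\tau\ge\frac12$. ∎

Let $\mu$ be feasible for the LP. By induction on $t$, every message on $e$ is finite on the support of $\mu_e$. For large $t$ it is also finite at $x_e$, since $x_v$ minimizes $B^t_v$ and that minimum is finite.

For a function $h$ on $D_e$, write $\langle h\rangle=\sum_a\mu_e(a)h(a)-h(x_e)$. Define $\langle f_v\rangle$ in the same way from $\mu_v$ and $x_v$. Put
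$$\Phi_t=\sum_{e\text{ full}}\ \sum_{v\in e}\langle m^t_{e\to v}\rangle,\qquad W=\sum_{e\text{ full}}\langle w_e\rangle .$$

Let $e$ be a full edge with endpoints $u,v$. By (2), the minimum of $B_v^t$ subject to $z_e=a$ equals
$$m^t_{e\to v}(a)+m^{t+1}_{e\to u}(a)-w_e(a).$$
For large $t$, this function of $a$ is minimized at $x_e$. Applying $\langle\cdot\rangle$ and summing over all $v$ and all full $e\in\delta(v)$ gives
$$\Phi_t+\Phi_{t+1}-2W\ge0.\tag{4}$$

Next apply Lemma 4 to $B^t_v-B^t_v(x_v)$, and discard the nonnegative terms that come from dangling edges. Average over $\mu_v$ and sum over $v$. The result is
$$\sum_v\langle f_v\rangle+\sum_{e\text{ dangling}}\langle w_e\rangle+\Phi_t\ \ge\ \tfrac12\big(\Phi_t+\Phi_{t+1}-2W\big).$$
Equivalently,
$$C(\mu)-C(x)\ge\tfrac12(\Phi_{t+1}-\Phi_t)\qquad\text{for all large }t.$$
If $C(\mu)<C(x)$, then $\Phi_t\to-\infty$, which contradicts (4). ∎

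### 4.4 Bounds on the Number of Iterations

The quantity $L$ in Theorem 2 can be eliminated.

**Corollary 5.** Suppose that every $f_v$ is an exchange function and that the LP is tight.

1. Suppose that every $f_v$ is finite, with $\max f_v-\min f_v\le W$. Then, from any initialization, all estimates are correct for $t\ge1+2W/\epsilon$, where $\epsilon$ comes from any certificate.
2. Suppose that all finite costs and all weights are integers of absolute value at most $W$, where $W\ge1$. Let $N=\sum_e|D_e|$. Then, from the standard initialization, Sync-BP converges in $O(N^2W)$ iterations.

*Proof.* (1) We have $r^1_{e\to v}=\lambda_{u,e}+h$, where $h$ is the minimum in (2). The values of $h$ differ by at most $W$. Applying (1) to a change in the single coordinate $e$ shows that $\lambda_{u,e}$ has margin at least $-W$. So Theorem 2 applies from time $1$ with $L=2W$.

(2) We first show that it suffices to check (1) for $d(z,x_v^*)\le2$. Let $\tau$ be the minimum of $(g_v(z)-g_v(x_v^*))/d(z,x_v^*)$ over $z\ne x_v^*$; we may assume that it is finite. The tilt $g_v-\tau d(\cdot,x_v^*)$ is minimized at $x^*_v$ and at some other point. By Lemma 2, it is also minimized at a point at distance one or two from $x_v^*$. Hence $\tau\ge\epsilon/2$, and (1) follows for all $z$ at distance three or more.

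For each full edge $e$ choose an endpoint $u$. For $a\ne x_e^*$, take $\xi_{e,a}=\lambda_{u,e}(a)-\lambda_{u,e}(x_e^*)$ as an unknown. These unknowns determine the certificate up to irrelevant constants. Each remaining inequality has one of the forms
$$\pm\xi\pm\xi'\ge c+\epsilon,\qquad \pm\xi\ge c+\epsilon,\qquad 0\ge c+\epsilon,$$
where $c$ is an integer with $|c|\le6W$.

Introduce separate potentials $y(\xi)$ and $y(-\xi)$ for each unknown. For signed unknowns $\sigma,\sigma'$, replace $\sigma+\sigma'\ge c+\epsilon$ by the two constraints
$$y(-\sigma')-y(\sigma)\le-c-\epsilon,\qquad y(-\sigma)-y(\sigma')\le-c-\epsilon,$$
and treat $\sigma\ge c+\epsilon$ as $\sigma+\sigma\ge2c+2\epsilon$. The two systems are feasible together: in one direction take $y(\sigma)=\sigma$, and in the other take $\xi=(y(\xi)-y(-\xi))/2$.

The new system consists of difference constraints on at most $2N$ nodes. It is feasible exactly when its digraph has no negative cycle. By Lemma 1 it is feasible for some $\epsilon>0$. So at $\epsilon=0$ every simple cycle has positive integer length, and the system remains feasible at $\epsilon=1/(4N)$. Shortest-path distances give a solution of size $O(NW)$. Theorem 2 now applies with $L=O(NW)$. ∎

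## 5 Failure of BP Without Exchange

Let $\kappa(f)\ge3$. Choose a tilt $g=f+\sum_i\varphi_i$ whose only minimizers are $p$ and $q$, where $p_i\ne q_i$ for $i=1,2,3$. Normalize so that $g(p)=g(q)=0$, and choose $\gamma\in(0,\infty)$ with $g\ge\gamma$ at all other points.

### 5.1 The Building Blocks

Every vertex carries $f$. An edge of *type* $i\in\{1,2,3\}$ joins coordinate $i$ of one vertex to coordinate $i$ of another. Its weight is $2\varphi_i+\theta_e$, where the *field* $\theta_e$ is zero unless stated otherwise. Each unused coordinate $j$ is a dangling edge of weight $\varphi_j$.

On an edge of type $i$ we write $p,q$ for the symbols $p_i,q_i$. A *$p$-field of size $c$* is $\theta_e(a)=c\,\mathbf 1[a\ne p]$, and $q$-fields are defined in the same way.

Subtract $\varphi_i$ from every message into coordinate $i$. The resulting messages satisfy
$$r^{t+1}_{e\to v}(a)=\theta_e(a)+\min_{z:\,z_e=a}\Big[g(z)+\sum_{e'\ne e}r^t_{e'\to u}(z_{e'})\Big].$$
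The standard initialization is $r^0=\varphi_i+\theta_e$ on full edges. Dangling edges without a field send $0$.

Throughout this section, margins are taken at $p$. Suppose that a vertex receives margins $s_1,s_2$ on two of the coordinates $1,2,3$. Compare the point $p$ first with $q$ and then with all other points. This shows that, before the field is added, the output on the third coordinate has margin at least
$$\min\big(s_1+s_2,\ \gamma+\min(s_1,0)+\min(s_2,0)\big).\tag{5}$$
If one input is the zero message, (5) equals $\min(s_1,\gamma)$. A $p$-field of size $c$ adds $c$ to the margin, and a $q$-field of size $c$ subtracts at most $c$. If all inputs of a vertex have nonnegative margin, and one of them on coordinate $1$, $2$ or $3$ has positive margin, then its estimate is $\{p\}$.

For a feasible point $\mu$ of the LP, let $\rho_v=1-\mu_v(p)-\mu_v(q)$ and $\rho=\sum_v\rho_v$. Then
$$C(\mu)\ge\gamma\rho+\sum_e\sum_a\mu_e(a)\theta_e(a).\tag{6}$$
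Moreover, if $e,e'$ occupy two of the coordinates $1,2,3$ of $v$, then
$$|\mu_e(p)-\mu_{e'}(p)|\le\rho_v.\tag{7}$$

Let $\Theta_\ell$, for odd $\ell\ge7$, consist of two vertices $A,B$ joined by three paths with edges $e_1,\dots,e_\ell$. The types are assigned as follows.

- On the $i$-th path, $e_1$ and $e_\ell$ have type $i$.
- The edges $e_2$ and $e_{\ell-1}$ have type $3$ if $i=2$, and type $2$ otherwise.
- Every other $e_k$ has type $1$ for odd $k$ and type $2$ for even $k$.

Consecutive edges have different types, so this is a valid instance.

### 5.2 Proof of Theorem 4(i) and (ii)

Put $\eta=\gamma/10$. The standard initial messages may be large compared with $\gamma$, so we first study what a long path does to them.

Consider a path without fields whose types alternate between $1$ and $2$. Start with $h_0=\varphi_1$, and let $h_k$ be the message after $k$ vertices. The sequences $h_k(p)$ and $h_k(q)$ are nonincreasing, while $\min h_k$ is nondecreasing. So all three converge. After interchanging the names $p$ and $q$ if necessary, we have $P:=\lim h_k(p)\le\lim h_k(q)$.

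Whenever $\min h_{k+1}$ is attained through a point other than $p$ or $q$, it exceeds $\min h_k$ by at least $\gamma$. This can happen only finitely often. Hence $\min h_k\ge P$ for all large $k$, and we can fix an even $N$ such that $h_N$ has margin at least $-\eta$.

Take $\Theta_\ell$ with $\ell=2N+7$. On each path, put $p$-fields of size $2\eta$ on $e_1$ and $e_\ell$. Put a $q$-field of size $5\eta$ on the middle edge $e_c$, where $c=N+4$.

*The LP is tight at the all-$q$ labeling.* That labeling costs $12\eta$. By (7), the fields on one path cost at least
$$2\eta\big(2-\mu_{e_1}(p)-\mu_{e_\ell}(p)\big)+5\eta\,\mu_{e_c}(p)\ \ge\ 4\eta+\eta\,\mu_{e_c}(p)-2\eta\sum_v\rho_v,$$
where the sum is over the interior vertices of the path. By (6),
$$C(\mu)\ge12\eta+(\gamma-2\eta)\rho+\eta\sum_{\text{paths}}\mu_{e_c}(p).$$
So an optimal $\mu$ has $\rho=0$ and $\mu_{e_c}(p)=0$. By (7) and connectedness, it is the all-$q$ labeling.

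*Proof of (i).* On each path, the message on $e_{N+3}$ towards $A$ at time $0$ is $\varphi_1$. So the message on $e_3$ towards $A$ at time $N$ is $h_N$. By (5), the message entering $A$ at time $N+2$ has margin at least $-\eta+2\eta=\eta$. The same holds at $B$.

Suppose that all six messages entering $A$ and $B$ have margin at least $\eta$ at time $t$. By (5), the messages leaving them at time $t+1$ have margin at least $2\eta+2\eta=4\eta$, including the field. Follow one of these along its path. Its margin is at least $4\eta$ before the middle edge, at least $-\eta$ from the middle edge on, and at least $\eta$ on the last edge. So the hypothesis holds again at time $t+\ell$.

The estimate of $A$ is therefore $\{p\}$ at all times $N+2+k\ell$, although the optimum is $q$.

*Proof of (ii).* Start every full edge with $r^0(a)=\gamma\,\mathbf 1[a\ne p]$. Call a message *late* if it lies on or beyond the middle edge in its direction of travel, and *early* otherwise. By (5) and induction, early messages always have margin at least $\gamma$, and late messages always have margin at least $\gamma-5\eta=\gamma/2$. So BP converges to the all-$p$ labeling, which costs $15\eta>12\eta$. ∎

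### 5.3 Proof of Theorem 4(iii)

Damping mixes messages from different times, so the previous argument no longer applies. We instead delay the evidence for $q$ until BP has committed to $p$.

*A damped path.* On an infinite path with alternating types $1,2$ and no fields, the messages in one direction take two values $u^t$ and $v^t$. They satisfy $u^0=\varphi_1$, $v^0=\varphi_2$, and
$$u^{t+1}=(1-\alpha)u^t+\alpha Tv^t,\qquad v^{t+1}=(1-\alpha)v^t+\alpha T'u^t,$$
where $T,T'$ are the undamped updates. Neither $T$ nor $T'$ increases the value at $p$ or at $q$, and neither decreases the minimum.

So $u^t(p)+v^t(p)$ is nonincreasing, and $\min u^t+\min v^t$ is nondecreasing. The first sum is at least the second, so both converge. It follows that
$$Tv^t(p)-v^t(p)\to0,\qquad \min Tv^t-\min v^t\to0,$$
and likewise for $T'$ and $u^t$.

The difference $u^t(p)-v^t(p)$ is multiplied at each step by $1-2\alpha$, up to an error that tends to zero. Hence $u^t(p)$ and $v^t(p)$ have a common limit $P$. In the same way, the values at $q$ have a common limit, which we may assume to be at least $P$.

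For large $t$ we have $\min Tv^t<\min v^t+\gamma$, so $\min Tv^t$ is attained through $p$ or $q$. Thus $\min v^t\ge P-o(1)$, and the same holds for $u^t$. We conclude that
$$u^t\text{ and }v^t\text{ have margin at least }-o(1).\tag{8}$$

*The instance.* Take $\Theta_\ell$ without fields, and call it the *core*. At each interior vertex of its three paths, attach a *tail* of $M$ edges to the unused coordinate among $1,2,3$. After the first edge of a tail, the types alternate between $1$ and $2$. The last edge is dangling, with weight $\varphi_i+\theta_e$ if it occupies coordinate $i$.

Put $\delta=\gamma/2$ and $\eta=\gamma/(8\ell)$. The first edge of each tail has a $p$-field of size $\delta$, and the last has a $q$-field of size $\delta+\eta$. We will choose $\ell$ first and then $M$.

By (7), the fields on a tail cost at least $\delta+\eta\,\mu_{\rm last}(p)-\delta\sum_v\rho_v$, where the sum is over the vertices of the tail. Since $\delta<\gamma$, the argument of Section 5.2 shows that the LP is tight at the all-$q$ labeling.

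*First phase.* Until time $M-3$, the far end of a tail has no effect on its message into the core. By (5) and (8), there is a time $T_0$ such that this message has margin at least $\delta/2$ for $T_0\le t\le M-3$.

At time $T_0$, all core messages have margin at least $-K$ for some $K\ge\gamma$. Neither $T_0$ nor $K$ depends on $\ell$ or $M$, because only finitely many neighborhoods of depth $T_0$ occur. Choose an odd $\ell\ge8K/\delta$, and put $c=\alpha\delta/4$.

We claim that, for $T_0\le t\le M-3$, the message on the $k$-th edge of a core path, counted in its direction of travel, has margin at least
$$y_k(t)=\min\Big(\frac\gamma2,\ -3K+\frac{2kK}{\ell}+c(t-T_0)\Big).$$
This holds at $t=T_0$. Assume it at time $t$. By (5), the undamped update on edge $k$ has margin at least
$$y_{k-1}+\delta/2\ge y_k+\delta/4\quad\text{if }k\geq2,\qquad\qquad 2y_\ell\ge y_1+\delta/4\quad\text{if }k=1.$$
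By concavity, the damped update has margin at least $y_k(t)+c\ge y_k(t+1)$. This proves the claim. In particular, all core margins are at least $\gamma/2$ for $T_1\le t\le M-3$, where $T_1=T_0+\lceil4K/c\rceil$.

*Second phase.* Choose $T_2\ge T_1$ such that the margins in (8) are at least $-\eta$ for $t\ge T_2$. Let $\sigma_k(t)$ be the minimum of $\gamma$ and the margin on the $k$-th edge of a tail, directed towards the core. For $2\le k<M$, (5) and concavity give
$$\sigma_k(t+1)\ge(1-\alpha)\sigma_k(t)+\alpha\sigma_{k+1}(t).$$
Also $\sigma_M\ge-\delta-\eta$ at all times. At time $T_2$ we have $\sigma_k\ge-\eta$ for $k\ge2$, except on the last $T_2+1$ edges. On those edges $\sigma_k$ is bounded below by a constant independent of $M$.

Iterating the inequality bounds $\sigma_2(t)$ below by an average over a position $2+\mathrm{Bin}(t-T_2,\alpha)$, stopped at $M$. The probability that this position is an exceptional edge other than the last is $O(M^{-1/2})$, uniformly in $t$. So for large $M$ we have $\sigma_2(t)\ge-\delta-2\eta$ for all $t\ge T_2$. Adding the $p$-field, each tail sends a message of margin at least $-2\eta$ into the core at all times $t\ge T_2$.

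By (5) and induction, the margin on the $k$-th edge of a core path now stays at least $\gamma/2-2\eta(k-1)\ge\gamma/4$ forever. So the estimate of $A$ is $\{p\}$ for all $t\ge T_2$.

*Large girth.* In all three parts we may pass to a finite cover of arbitrarily large girth. The messages lift to the cover. An optimal LP solution on the cover, averaged over the fibers, is optimal on the base graph. That average is the all-$q$ labeling, so the LP of the cover is also tight. ∎

## 6 Extensions

### 6.1 Variables in Three or More Factors

Now let a variable $e$ occur in several factors. BP then uses the usual factor-graph rules. Let $n^{t+1}_{u\to e}$ denote the minimum in (2), and put
$$m^t_{e\to v}=w_e+\sum_{u\ne v}n^t_{u\to e},\qquad m^0_{e\to v}=w_e.$$
The estimate of $e$ minimizes $w_e+\sum_un^t_{u\to e}$. The LP is defined as before.

**Theorem 6.** Fix $D\ge3$. Tightness of the LP implies convergence of BP to the optimum, on all instances over $\Gamma$ with each variable in at most $D$ factors, if and only if every member of $\Gamma$ is a sum of one-variable functions with values in $\mathbb R\cup\{\infty\}$.

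*Proof.* For such sums, each factor's message is its own one-variable term up to a constant. So BP is exact after one step.

Next suppose that $\kappa(f)\le1$. Let $a,b$ be symbols that occur in coordinate $i$ at points of finite cost. Consider the difference between the minima of a tilt over $z_i=a$ and over $z_i=b$, as a function of the tilts of the other coordinates. It is continuous and piecewise linear. By Lemma 2, used as in Lemma 3, the two minima are attained at points that agree outside $i$. So the gradient vanishes and the difference is constant.

Let the tilts pin the other coordinates to those of any point of finite cost with $z_i=a$. It follows that changing $z_i$ from $a$ to $b$ always changes $f$ by the same finite amount. Hence $f$ is a sum of one-variable functions.

It remains to show that BP fails when $\kappa(f)\ge2$. Repeat Section 5.2 using only coordinates $1$ and $2$. Take three paths $e_1,\dots,e_\ell$ with types $1,2,1,\dots,1$. Identify the three edges $e_1$ into one variable $A$, and the three edges $e_\ell$ into one variable $B$. Give each of $A,B$ the weight $3\varphi_1$. Move the $p$-fields to $e_2$ and $e_{\ell-1}$.

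The proof of tightness is unchanged. Shift the messages into $A$ and $B$ by $+\varphi_1$, and the messages out of them by $-\varphi_1$. Then each of $A,B$ sends the sum of its other two inputs. The three inputs of each have margin at least $\eta$ at time $N+2$. The margins along a path then pass through the same bounds $2\eta$, $4\eta$, $-\eta$, $\eta$ as before. So $A$ has estimate $p$ at all times $N+2+k(\ell-1)$. ∎

### 6.2 Merging Factors

For matchings, the LP can be strengthened by odd-set constraints, and [1] runs BP on graphs with contracted odd cycles. The next result allows arbitrary sets of vertices to be contracted, for all exchange functions. For Boolean hard constraints, this closure property is due to Bouchet and Cunningham [4].

For $R\subseteq V$, let $f_R$ be the function of the edges leaving $R$, dangling ones included, obtained by minimizing the cost inside $R$.

**Theorem 7.** If every $f_v$ is an exchange function, then so is every $f_R$. Consequently, Theorems 2 and 3 hold for the instance obtained by contracting the parts of any partition of $V$, with respect to the LP of that instance.

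*Proof.* Tilts and sums over disjoint sets of variables preserve the exchange property. So it suffices to treat $h(x)=\min_af(x,a,a)$, where $f$ is an exchange function.

Absorb a tilt into $f$, and suppose that $p,q$ are the only minimizers of $h$. Let their values be attained at $(p,a,a)$ and $(q,b,b)$. If both can be attained with the same last symbol, pin the last two coordinates to that symbol; then Lemma 2 gives $d(p,q)\le2$.

Otherwise $a\ne b$, the function $f(\cdot,a,a)$ has the unique minimizer $p$, and $f(\cdot,b,b)$ has the unique minimizer $q$. Add a small generic tilt in $x$. This preserves those two properties, and it makes each of $f(\cdot,a,b)$ and $f(\cdot,b,a)$ either identically $\infty$ or uniquely minimized.

Suppose that $f(\cdot,a,b)$ has the minimizer $r$. Pin the second-to-last coordinate to $a$, and tilt the last so that the only minimizers are $(p,a,a)$ and $(r,a,b)$. Lemma 2 gives $d(p,r)\le1$. In the same way $d(r,q)\le1$, so $d(p,q)\le2$. The case of $f(\cdot,b,a)$ is symmetric.

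If both functions are identically $\infty$, restrict the last two coordinates to $\{a,b\}$ and tilt so that $(p,a,a)$ and $(q,b,b)$ tie. These are then the only minimizers, and they are at distance at least three. This contradicts Lemma 2. ∎

## 7 Analysis of the Asynchronous BP

In asynchronous BP, an arbitrary subset of the messages is recomputed at each step and the others are retained. A *round* is an interval of time in which every message on a full edge is recomputed at least once.

**Theorem 8.** Under the hypotheses of Theorem 2, all estimates are correct after $\lceil L/(\alpha\epsilon)\rceil$ consecutive rounds, and they remain correct.

*Proof.* Suppose that all margins are at least $-\nu$ at the start of a round, where $\nu\ge0$. By (3), every recomputed message has margin at least $-\nu+\alpha\epsilon$. So the bound $-\nu$ holds throughout the round, and at its end all margins are at least $-\max(\nu-\alpha\epsilon,0)$. Conclude as in Section 4.2. ∎

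**Proof of Theorem 1.** Lemma 1 and Theorem 8 give (a)⇒(c), and (c)⇒(b) is immediate. Theorem 4(i) for $\alpha=1$, and Theorem 4(iii) for $\alpha<1$, give (b)⇒(a). Theorem 3 gives (a)⇒(e), and (e)⇒(d) is immediate. Theorem 4(ii) gives (d)⇒(a). ∎

## Appendix A: Costs That Depend Only on the Degree

**Proposition 9.** Let $f(z)=c(\sum_iz_i)$ on $\{0,1\}^k$. Then $f$ is an exchange function if and only if the following holds. Whenever $c(i)$ and $c(j)$ are finite and $j\ge i+3$, some point $(s,c(s))$ with $i<s<j$ lies on or below the chord from $(i,c(i))$ to $(j,c(j))$.

*Proof.* Suppose that the condition fails for $i,j$. Pin $i$ coordinates to $1$ and $k-j$ coordinates to $0$, and tilt the rest by minus the slope of the chord. This leaves exactly two minimizers, at distance $j-i\ge3$.

Conversely, assume the condition, and let $p,q$ minimize a tilt with $d(p,q)\ge3$. View $p$ and $q$ as sets. We find a third minimizer.

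If neither set contains the other, swap an element of $p\setminus q$ with an element of $q\setminus p$. The two new sets have the same total tilted cost as $p$ and $q$, so they are minimizers. They differ from $p$ and $q$ because $d(p,q)\geq3$.

If $p\subset q$, take $s$ from the condition with $i=|p|$ and $j=|q|$. The sets of size $s$ between $p$ and $q$ have average tilted cost at most the minimum. So they are minimizers too. ∎
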